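\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{exmp}[lemma]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cay}{cay}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\hn}{\widehat{\mathbf{n}}}

\begin{document}

\title[A discrete Kowalevski top]{Reflection maps and an integrable discretization of the Kowalevski top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euler and Lagrange tops have well-known integrable discretizations. We construct one for the Kowalevski top. It is the composite of two reflection maps, each of which exchanges a pole of the Lax matrix with its mirror image. The map is explicit, birational, and regular on the whole real phase space. We show that it preserves the standard Lie--Poisson bracket and is Liouville integrable for every value of the time step. These results hold for the Kowalevski gyrostat in two constant fields, and the construction extends to the Kowalevski tops in higher dimensions.
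\end{abstract}

\maketitle

\section{Introduction}

The rotation of a heavy rigid body about a fixed point is integrable in the three classical cases of Euler, Lagrange and Kowalevski \cite{Ko}. The problem of integrable discretization, treated systematically by Suris \cite{Su2}, asks for a family of Poisson maps which approximate such a flow and which possess a complete set of commuting integrals, close to the original ones. For the Euler top it was solved by Moser and Veselov \cite{MV}, through a factorization problem which was put in the framework of loop groups in \cite{DLT}. For the Lagrange top it was solved by Bobenko and Suris \cite{BS}. Other discretizations of these two tops are due to Hirota and Kimura \cite{HK,KH}, and further rigid body problems are treated in \cite{Su1}. There are also general constructions of B\"acklund transformations \cite{KS,KV}. These require the choice of a point on a spectral curve, and in general they give multivalued correspondences. To our knowledge, the problem of finding an explicit single-valued map for the Kowalevski top has remained open.

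We recall the equations, in the generality of the gyrostat in two constant fields \cite{BRS}. Let $M\in\R^3$ be the angular momentum and $\alpha,\beta\in\R^3$ the two fields, all in the body frame, and let $\kappa\in\R$. Then
\begin{equation}\label{top}
\dot M=M\times\Omega+e_1\times\alpha+e_2\times\beta,\qquad \dot\alpha=\alpha\times\Omega,\qquad\dot\beta=\beta\times\Omega,
\end{equation}
where $\Omega=M+(M_3+\kappa)e_3$. The Hamiltonian is
\begin{equation}\label{ham}
H=\tfrac12|M|^2+\tfrac12(M_3+\kappa)^2-\alpha_1-\beta_2 .
\end{equation}
Kowalevski's own case is $\beta=0$, $\kappa=0$. Writing $v_+=v_1+iv_2$ for $v\in\R^3$, her integral is $|M_+^2+2\alpha_+|^2$.

The purpose of this work is to solve the discretization problem for \eqref{top}. Let $2h$ be the time step. We define $\Phi_h(M,\alpha,\beta)=(\widetilde M,\widetilde\alpha,\widetilde\beta)$ by the following four operations:
\begin{equation}\label{map}
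\begin{aligned}
&P=M+h(e_1\times\alpha+e_2\times\beta),\\
&\widehat v_+=\omega v_+,\quad \widehat v_3=v_3\quad(v=P,\alpha,\beta),\qquad \omega=\frac{1-ih(P_3+\kappa)}{1+ih(P_3+\kappa)},\\
&\widetilde M=\widehat P+h(e_1\times\widehat\alpha+e_2\times\widehat\beta),\\
&\widetilde v=\widehat v-\frac{2h}{1+h^2|\widetilde M|^2}\Big(\widetilde M\times\widehat v-h\,\widetilde M\times(\widetilde M\times\widehat v)\Big)\quad(v=\alpha,\beta).
\end{aligned}
\end{equation}
Our main result (Theorems \ref{T:map} and \ref{T:main}) is that $\Phi_h$ is a birational Poisson diffeomorphism which is Liouville integrable for every real $h$, with polynomial integrals that reduce to those of \eqref{top} at $h=0$. After a simple change of variables, it approximates \eqref{top} to second order and preserves $H$ exactly.

The integrals themselves are not new. They belong to the deformation of the Kowalevski top found by Sokolov and Tsiganov \cite{ST}, who also gave a Lax pair for it (see \cite{Ts} for higher dimensions). For one field, this deformation is related by a Poisson map \cite{KST} to Komarov's top on $so(3,1)$ \cite{Kom}. Alternating impulses with free rotations is a standard numerical method \cite{TW}, and rotations given by Cayley transforms appear in \cite{BS}. What is new is that the particular composite \eqref{map} preserves these integrals exactly, with the deformation parameter as half the time step.

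Our method comes from the work of Li and Caudrelier \cite{LC} on the collision of solitons with a boundary. They replace the boundary by a mirror image of the soliton, given by an anti-involution $\sigma$ of a rational loop group. A refactorization problem for the soliton and its image then yields a reflection map, which sends the pole to its mirror position. The Poisson geometry is obtained by Dirac reduction to the graph of $\sigma$. To apply this to the top, we split the double pole of the Lax matrix of \cite{BRS} into a simple pole at $\lambda=h$ and its mirror image at $\lambda=-h$. We find two ways to exchange these poles without changing the spectral curve, and $\Phi_h$ is their composite. In our refactorization problem one factor lies in the Lie algebra and the two factors have the same poles, so the formulas of \cite{LC} do not apply and the problem has to be solved anew.

Here is the plan of the paper. In section 2, we introduce the tops in arbitrary dimension and their deformed Lax matrices, and we state the known results which we need. In section 3, we solve the refactorization problem and define the two reflection maps. In section 4, we specialize to dimension three, where we recover \eqref{map} and compute the integrals. That section also contains a short verification of the discrete Kowalevski integral which does not use the Lax matrix. In section 5, we prove by Dirac reduction that the integrals commute, and we establish Liouville integrability. Section 6 contains some concluding remarks.

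\section{Preliminaries}

\subsection{The generalized Kowalevski tops}

Fix integers $1\le q\le p$. On all the matrix Lie algebras below we use the pairing $\langle a,b\rangle=-\frac12\tr ab$, and for real skew-symmetric $a$ we put $|a|^2=\langle a,a\rangle$. The phase space is
\[
\CP=\{(U,\ell)\in\R^{p\times q}\times so(p)\mid U^TU=I\}.
\]
Here the columns of $U$ are $q$ axes of the body and $\ell$ is the angular momentum, both in the space frame. We equip $\CP$ with the Lie--Poisson structure of the semidirect product, for which the Hamiltonian vector field of $f$ is
\begin{equation}\label{vf}
\dot U=f_\ell\, U,\qquad \dot\ell=[f_\ell,\ell]+Uf_U^T-f_UU^T .
\end{equation}
The gradients $f_\ell$ and $f_U$ are taken with respect to $\langle\cdot,\cdot\rangle$ and $\tr(a^Tb)$. When $q=p-1$, this is the symplectic manifold $T^*SO(p)$.

Let $\Gamma\in\R^{p\times q}$ be a constant matrix, whose columns are the fields. Let $\kappa$ be a central element of $so(q)$, so that $\kappa=0$ unless $q=2$. The generalized Kowalevski top \cite{BRS} has the Hamiltonian
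\begin{equation}\label{Hgen}
H=\tfrac12|\ell|^2+\tfrac12|U^T\ell U+\kappa|^2-\tr(\Gamma^TU).
\end{equation}
For real skew-symmetric $x$, we write $\cay(x)=(I+x)(I-x)^{-1}$. This is a rotation which does not have the eigenvalue $-1$.

\begin{lemma}\label{L:flows}
(a) For a function $\varphi$ on $so(q)$, the Hamiltonian vector field of $\varphi(U^T\ell U)$ is $\dot U=U\,\nabla\varphi(U^T\ell U)$, $\dot\ell=0$. In particular, the equations of motion of \eqref{Hgen} are
\begin{equation}\label{eom}
\dot U=\ell U+U(U^T\ell U+\kappa),\qquad\dot\ell=\Gamma U^T-U\Gamma^T.
\end{equation}
(b) For $h\in\R$ there is a real-analytic function $\varphi_h$ on $so(r)$ such that $\nabla\varphi_h(x)$ commutes with $x$ and $\exp\nabla\varphi_h(x)=\cay(hx)$.
\end{lemma}

\begin{proof}
(a) With $b=\nabla\varphi(U^T\ell U)$ we have $f_\ell=UbU^T$ and $f_U=-\ell Ub$. Substitute these in \eqref{vf}.

(b) The odd function $\log\frac{1+ht}{1-ht}$ is holomorphic near the imaginary axis. Let $\Theta$ be its primitive with $\Theta(0)=0$, and put $\varphi_h(x)=-\frac12\tr\Theta(x)$. Then $\nabla\varphi_h(x)=\Theta'(x)$.
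\end{proof}

\subsection{The Lax matrix and its mirror symmetry}

Let $\eta=\diag(I_p,-I_q)$, and for any square matrix $X$ of size $p+q$ put
\[
\theta X=\eta X\eta,\qquad X^\sharp=\eta X^T\eta .
\]
The Lie algebra $\fg=so(p,q)$ is defined by $X^\sharp=-X$, and the fixed points of $\theta$ in $\fg$ form the subalgebra $\fk=so(p)\oplus so(q)$. For $V\in\R^{p\times q}$ we write
\[
\iota(V)=\begin{pmatrix}0&V\\V^T&0\end{pmatrix}\in\fg .
\]
On rational matrix functions we have the anti-involution
\[
\sigma(N)(\lambda)=N(-\lambda)^T .
\]
For $N$ with values in $\fg$, the condition $\sigma(N)=N$ reads $N(-\lambda)=-\theta N(\lambda)$.

\begin{lemma}\label{L:X}
Let $h\ne0$, $(U,\ell)\in\CP$ and $\bn=\binom{U}{I}$. There is a unique $X\in\fg$ with upper left block $\ell$ such that $X\bn=h^{-1}\bn$, namely
\begin{equation}\label{X}
X_h(U,\ell)=\begin{pmatrix}\ell&(h^{-1}-\ell)U\\U^T(h^{-1}+\ell)&-U^T\ell U\end{pmatrix}.
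\end{equation}
\end{lemma}

\begin{proof}
Write $X=\diag(\ell,m)+\iota(V)$. The condition is $\ell U+V=h^{-1}U$ and $V^TU+m=h^{-1}I$. The first equation determines $V$, and the second then determines $m$.
\end{proof}

We place $X=X_h(U,\ell)$ at $\lambda=h$ and its mirror image at $\lambda=-h$. With $Z_0=-\diag(0,\kappa)$, this gives the Lax matrix
\begin{equation}\label{lax}
\begin{aligned}
L_h(\lambda;U,\ell)&=\iota(\Gamma)+\frac{Z_0}{\lambda}+\frac{X}{2(\lambda-h)}+\frac{\theta X}{2(\lambda+h)}\\
&=\iota(\Gamma)+\frac{Z_0}{\lambda}+\frac{\lambda\diag(\ell,-U^T\ell U)+\iota\big((I-h\ell)U\big)}{\lambda^2-h^2}.
\end{aligned}
\end{equation}
It takes values in $\fg$ and satisfies $\sigma(L_h)=L_h$. The second line makes sense at $h=0$, where it is the Lax matrix of \cite{BRS} up to normalization.

By the \emph{spectral invariants} we mean the functions $\tr L_h(\lambda)^{2k}$ on $\CP$, for $k\ge1$ and real $\lambda\ne0,\pm h$, together with the polynomials in them. The coefficient of $\lambda^{-2}$ in the expansion of $-\frac14\tr L_h(\lambda)^2$ at infinity is the spectral invariant
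\begin{equation}\label{Hh}
H_h=\tfrac12|\ell|^2+\tfrac12|U^T\ell U+\kappa|^2-\tr\big(\Gamma^T(I-h\ell)U\big),
\end{equation}
and $H_0=H$.

\subsection{Poisson involutions, Gaudin models, and integrable maps}

We will use three known results. In the second, $\fg$ carries the Lie--Poisson structure with Hamiltonian vector fields $\dot X=[\nabla f,X]$.

\begin{theorem}[Dirac reduction, \cite{Xu,Li}]\label{T:dirac}
Let $\Sigma$ be a Poisson involution with stable locus $Q$. Then $Q$ has a unique Poisson structure such that $\{f|_Q,g|_Q\}=\{f,g\}|_Q$ for all $\Sigma$-invariant functions $f$ and $g$.
\end{theorem}

\begin{theorem}[see \cite{RS}]\label{T:gaudin}
Let $F\in\fg$, let $z_1,\dots,z_r$ be distinct real numbers, and put $N(\lambda)=F+\sum_jX_j/(\lambda-z_j)$. The functions $\tr N(\lambda)^k$ of $(X_1,\dots,X_r)\in\fg^r$ commute with one another, for all $k$ and $\lambda$.
\end{theorem}

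A symplectomorphism of a $2d$-dimensional manifold is \emph{Liouville integrable} if it preserves $d$ commuting functions which are independent on a dense open set.

\begin{theorem}[\cite{Ve}]\label{T:liou}
For a Liouville integrable map, each compact regular level set of the integrals is a finite union of tori. An iterate of the map which preserves one of these tori acts on it as a translation.
\end{theorem}

\section{Reflection maps at the level of Lax matrices}

We begin with the loops which will exchange the two poles. Let $h\neq0$ and $C\in SO(q)$, put $\widehat U=UC$, $A=\iota(U)$ and $\widehat A=\iota(\widehat U)$, and define
\begin{equation}\label{G}
G(\lambda)=(\lambda+h\widehat A)^{-1}(\lambda-hA).
\end{equation}
We also introduce the matrices
\[
\bn=\binom{U}{I},\qquad\hn=\binom{\widehat U}{-I},\qquad \Pi=A^2=\widehat A^2=\diag(UU^T,I).
\]

\begin{lemma}\label{L:G}
(a) We have $G^{-1}=G^\sharp=\sigma(G)$.

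(b) The only possible poles of $G$ are simple poles at $\pm h$. The matrix $G(0)$ commutes with $Z_0$, and $G=I-h(A+\widehat A)\lambda^{-1}+O(\lambda^{-2})$ at infinity.

(c) In the expansion $G=G_{-1}(\lambda-h)^{-1}+G_0+\cdots$ we have
\begin{equation}\label{res}
G_{-1}=\tfrac h2\,\hn\,(I+C^{-1})\,\bn^T\eta,\qquad G_{-1}\bn=0,\qquad G_0\bn=\tfrac12\,\hn\,(C^{-1}-I).
\end{equation}
\end{lemma}

\begin{proof}
(a) Since $A$ and $\widehat A$ are symmetric and anticommute with $\eta$, both $G^\sharp$ and $\sigma(G)$ are equal to $(\lambda+hA)(\lambda-h\widehat A)^{-1}$. Therefore
\[
G^\sharp G=(\lambda+hA)(\lambda^2-h^2\Pi)^{-1}(\lambda-hA)=I.
\]

(b) The matrix $G$ is the identity on the kernel of the projector $\Pi$. On its image, $(\lambda+h\widehat A)^{-1}=(\lambda-h\widehat A)/(\lambda^2-h^2)$. Hence
\begin{equation}\label{Gexp}
G=I+\frac{h^2(\Pi+\widehat AA)-h\lambda(A+\widehat A)}{\lambda^2-h^2}.
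\end{equation}
In particular, $G(0)$ is block diagonal with lower right block $-C^{-1}$, which commutes with $\kappa$.

(c) By \eqref{Gexp}, $G_{-1}=\frac h2(\Pi-\widehat A)(\Pi-A)$. Now $\Pi-\widehat A=\hn\hn^T$, $\Pi-A=\eta\bn\bn^T\eta$ and $\hn^T\eta\bn=I+C^{-1}$, which gives the first formula. The second follows from $\bn^T\eta\bn=0$. Finally $A\bn=\bn$, so that $G(\lambda)\bn=(\lambda-h\widehat A)\bn/(\lambda+h)$. At $\lambda=h$ this equals $\frac12\hn\hn^T\bn$, and $\hn^T\bn=C^{-1}-I$.
\end{proof}

We now consider the refactorization problem
\begin{equation}\label{refac}
G(\lambda)\,L_h(\lambda;U,\ell)=\widehat L(\lambda)\,G(\lambda),
\end{equation}
in which $C$ is to be chosen so that $\widehat L$ has at most simple poles at $\pm h$. By Lemma \ref{L:G}(a), $\widehat L=GL_h\sigma(G)$ takes values in $\fg$ and is fixed by $\sigma$. Thus the condition at $-h$ is the mirror image of the condition at $h$, and only the latter needs to be examined.

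\begin{prop}\label{P:refac}
Let $P=\ell+h(\Gamma U^T-U\Gamma^T)$. The problem \eqref{refac} has a unique solution with $\det(I+C)\ne0$, given by
\begin{equation}\label{C}
C=\cay\big(h(U^TPU+\kappa)\big).
\end{equation}
For this solution,
\begin{equation}\label{Lhat}
\widehat L(\lambda)=L_{-h}(\lambda;\widehat U,\widehat\ell\,),\qquad\widehat\ell=P+h(\Gamma\widehat U^T-\widehat U\Gamma^T).
\end{equation}
\end{prop}

\begin{proof}
Put $X=X_h(U,\ell)$ and $S=U^TPU+\kappa$. Near $\lambda=h$ we have
\[
L_h=\frac{X}{2(\lambda-h)}+L^0+\cdots,\qquad L^0=\iota(\Gamma)+\frac{Z_0}{h}+\frac{\theta X}{4h}.
\]
From \eqref{X} we find
\[
\bn^T\eta\,\iota(\Gamma)\,\bn=U^T\Gamma-\Gamma^TU,\qquad \bn^T\eta\, Z_0\,\bn=\kappa,\qquad\bn^T\eta\,(\theta X)\,\bn=4U^T\ell U,
\]
so that
\begin{equation}\label{S}
\bn^T\eta\,L^0\,\bn=h^{-1}S.
\end{equation}
We have $G_{-1}^\sharp=\frac h2\bn(I+C)\hn^T\eta$. Since $X\bn=h^{-1}\bn$ and $X^\sharp=-X$, it follows that
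\begin{equation}\label{eig}
XG_{-1}^\sharp=h^{-1}G_{-1}^\sharp,\qquad G_{-1}X=-h^{-1}G_{-1}.
\end{equation}
Moreover, $GG^\sharp=I$ gives $G_{-1}G_{-1}^\sharp=0$ and $G_0G_{-1}^\sharp+G_{-1}G_0^\sharp=0$. Consequently $\widehat L=GL_hG^\sharp$ has no pole of order three at $h$, and the coefficient of $(\lambda-h)^{-2}$ is
\begin{align*}
G_{-1}L^0G_{-1}^\sharp+\tfrac12G_0XG_{-1}^\sharp+\tfrac12G_{-1}XG_0^\sharp
&=(G_{-1}L^0+h^{-1}G_0)\,G_{-1}^\sharp\\
&=\tfrac14\,\hn\,\big(C^{-1}(I+hS)-(I-hS)\big)(I+C)\,\hn^T\eta,
\end{align*}
where the last step uses \eqref{res} and \eqref{S}. The matrix $\hn$ has rank $q$. So for invertible $I+C$, this coefficient vanishes if and only if $C=\cay(hS)$.

Now take this value of $C$. By Lemma \ref{L:G}(b), $\widehat L$ has the value $\iota(\Gamma)$ at infinity and the principal part $Z_0/\lambda$ at the origin. Together with the mirror symmetry, this shows that
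\[
\widehat L=\iota(\Gamma)+\frac{Z_0}{\lambda}+\frac{\widehat X}{2(\lambda-h)}+\frac{\theta\widehat X}{2(\lambda+h)}
\]
for some $\widehat X\in\fg$. Comparing the coefficients of $\lambda^{-1}$ at infinity, we obtain
\[
\tfrac12(\widehat X+\theta\widehat X)=\tfrac12(X+\theta X)-h[A+\widehat A,\iota(\Gamma)].
\]
Hence the upper left block of $\theta \widehat X$ is $\widehat\ell$. Comparing the double poles at $h$ in \eqref{refac}, and using \eqref{eig}, we obtain $\widehat XG_{-1}=-h^{-1}G_{-1}$. Since $I+C^{-1}$ is invertible, this means that $\widehat X\hn=-h^{-1}\hn$, or equivalently
\[
(\theta\widehat X)\binom{\widehat U}{I}=-h^{-1}\binom{\widehat U}{I}.
\]
By Lemma \ref{L:X}, $\theta\widehat X=X_{-h}(\widehat U,\widehat\ell\,)$, and \eqref{Lhat} follows.
\end{proof}

There is a second way to pass between $L_h$ and $L_{-h}$. The rotation $\cay(h\ell)$ commutes with $\ell$ and satisfies $(I-h\ell)\cay(h\ell)=I+h\ell$. So the second line of \eqref{lax} gives
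\begin{equation}\label{second}
L_{-h}(\lambda;U,\ell)=L_h(\lambda;\cay(h\ell)U,\ell).
\end{equation}

\begin{definition}\label{D:maps}
For $h\in\R$ we define maps from $\CP$ to itself by
\begin{align*}
E_h(U,\ell)&=\big(U,\ \ell+h(\Gamma U^T-U\Gamma^T)\big),\\
R_h(U,\ell)&=\big(U\cay(h(U^T\ell U+\kappa)),\ \ell\big),\\
D_h(U,\ell)&=\big(\cay(h\ell)U,\ \ell\big).
\end{align*}
We call $B_h=E_hR_hE_h$ and $D_h$ the \emph{reflection maps}, and $\Phi_h=D_hB_h$ the \emph{discrete top}.
\end{definition}

In this notation, Proposition \ref{P:refac} says that $(\widehat U,\widehat\ell\,)=B_h(U,\ell)$. As in \cite{LC}, each reflection map replaces the parameter by its mirror image. Only one pair of poles is present, so no reflection equation is involved here.

\begin{theorem}\label{T:map}
Let $h\in\R$.

(a) We have $B_{-h}B_h=D_{-h}D_h=id$. The map $\Phi_h$ and its inverse are rational, and they are regular at every point of $\CP$.

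(b) The maps $B_h$, $D_h$ and $\Phi_h$ are Poisson diffeomorphisms.

(c) The map $\Phi_h$ preserves the spectral invariants of $L_h$. For $h\neq0$ it has the Lax representation
\[
L_h(\lambda;\Phi_h(U,\ell))=G(\lambda)\,L_h(\lambda;U,\ell)\,G(\lambda)^{-1}.
\]

(d) We have $\Phi_h(U,\ell)=(U,\ell)+2h(\dot U,\dot\ell)+O(h^2)$, where $(\dot U,\dot\ell)$ is given by \eqref{eom}.
\end{theorem}

\begin{proof}
(a) The map $R_h$ preserves $U^T\ell U$, because this matrix commutes with the Cayley transform in its definition. Hence $E_h$, $R_h$ and $D_h$ are each inverted by changing the sign of $h$, and so is $B_h$. The denominators are determinants $\det(I-hx)$ with $x$ real and skew-symmetric, and these are at least $1$.

(b) By \eqref{vf} and Lemma \ref{L:flows}, the maps $E_h$, $R_h$ and $D_h$ are the time-one maps of the Hamiltonians $-h\tr(\Gamma^TU)$, $\varphi_h(U^T\ell U+\kappa)$ and $\varphi_h(\ell)$, respectively.

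(c) Combine Proposition \ref{P:refac} with \eqref{second}. For $h=0$ the map is the identity.

(d) This follows from $\cay(hx)=I+2hx+O(h^2)$.
\end{proof}

\section{The three-dimensional case}

Now let $p=3$ and $q=2$. Complete $U$ to a rotation matrix $Q$, and define the body variables by
\[
Q^T\ell Q\,v=M\times v\quad(v\in\R^3),\qquad Q^T\Gamma=(\alpha,\beta).
\]
Then $U^T\ell U=M_3J$, where $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and we write the central element of $so(2)$ as $\kappa J$ with $\kappa\in\R$. The map $(U,\ell)\mapsto(M,\alpha,\beta)$ is the usual Poisson map to the dual of $so(3)\ltimes(\R^3\oplus\R^3)$. It carries \eqref{eom} to \eqref{top}. For $\beta=0$ its target is $e(3)^*$, with the Casimir functions $|\alpha|^2$ and $M\cdot\alpha$.

In these variables, $E_h$ adds $h(e_1\times\alpha+e_2\times\beta)$ to $M$. The map $R_h$ turns the body about its third axis through the angle $2\arctan h(M_3+\kappa)$, so it turns $M$, $\alpha$ and $\beta$ through the opposite angle. The map $D_h$ fixes $M$ and sends $v=\alpha,\beta$ to the solution $\widetilde v$ of
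\begin{equation}\label{Dbody}
\widetilde v+hM\times\widetilde v=v-hM\times v.
\end{equation}
Therefore $\Phi_h$ is given by \eqref{map}. Each of the three maps is the time-one map of a function of $(M,\alpha,\beta)$, so \eqref{map} preserves the Lie--Poisson bracket and the symplectic leaves.

To write down the integrals, put
\[
u_j=e_j-hM\times e_j,\qquad w=\alpha\times u_2+u_1\times\beta-(M_3+\kappa)M.
\]

\begin{prop}\label{P:int}
(a) The following polynomials are spectral invariants, and hence integrals of $\Phi_h$:
\begin{equation}\label{integrals}
\begin{aligned}
H_h&=\tfrac12|M|^2+\tfrac12(M_3+\kappa)^2-\alpha\cdot u_1-\beta\cdot u_2,\\
I_h&=|w|^2+2(\alpha\times\beta)\cdot u_3-2M_1(M\cdot\alpha)-2M_2(M\cdot\beta)\\
&\qquad-h^2\big((M\cdot\alpha)^2+(M\cdot\beta)^2\big),\\
J_h&=2(\alpha\times\beta)\cdot w-(M\cdot\alpha)^2-(M\cdot\beta)^2 .
\end{aligned}
\end{equation}
(b) For all $h$ and $\kappa$ and all $\Gamma\ne0$, they are independent on a dense open subset of $T^*SO(3)$. If $\beta=0$, then $H_h$ and $I_h$ are independent on a dense open subset of every symplectic leaf of $e(3)^*$ with $\alpha\ne0$.
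\end{prop}

\begin{proof}
(a) The first formula is \eqref{Hh}. Put $\zeta=(\lambda^2-h^2)^{-1}$. After conjugation by $\diag(Q,I)$, the diagonal blocks of $L_h$ are the cross product with a vector $\Lambda$ and the matrix $\mu J$, and the upper right block has columns $v_1,v_2$, where
\[
\Lambda=\lambda\zeta M,\qquad\mu=-\lambda\zeta M_3-\kappa/\lambda,\qquad v_1=\alpha+\zeta u_1,\qquad v_2=\beta+\zeta u_2.
\]
Let $c$ be the sum of the five principal $4\times4$ minors, which is a coefficient of the characteristic polynomial. Each minor is the square of a Pfaffian up to sign, and we get
\[
c=|v_1\times v_2+\mu\Lambda|^2-(\Lambda\cdot v_1)^2-(\Lambda\cdot v_2)^2 .
\]
Using $\lambda^2\zeta^2=\zeta+h^2\zeta^2$ and $u_1\times u_2=u_3+h^2M_3M$, this becomes
\[
c=|\alpha\times\beta+\zeta w+\zeta^2u_3|^2-(\zeta+h^2\zeta^2)\big((M\cdot\alpha+\zeta M_1)^2+(M\cdot\beta+\zeta M_2)^2\big).
\]
The coefficients of $\zeta^2$ and $\zeta$ are $I_h$ and $J_h$.

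(b) The functions are analytic and the manifolds are connected, so it suffices to show that the terms of highest degree in $M$ are independent. These terms are
\[
\tfrac12(|M|^2+M_3^2),\qquad M_3^2|M|^2,\qquad-2M_3\,(\alpha\times\beta)\cdot M-(M\cdot\alpha)^2-(M\cdot\beta)^2 .
\]
The first two depend on $M$ alone and are independent. The third depends on $Q$, since at $M=e_1$ it equals $-|\Gamma^TQe_1|^2$. This proves the first assertion. For the second, fix a point $\alpha$ of the sphere which is not parallel to $e_3$. On the leaf, $M$ then ranges over an affine plane parallel to $\alpha^\perp$, and the first two leading terms are independent on $\alpha^\perp$.
\end{proof}

For $h=\kappa=0$ and $\beta=0$, expanding \eqref{integrals} gives
\[
I_0=H^2-\tfrac14|M_+^2+2\alpha_+|^2+|\alpha|^2,\qquad J_0=-(M\cdot\alpha)^2,
\]
so we recover the classical integrals. Kowalevski's integral is usually derived from the equation $\dot\xi=-2iM_3\xi$ for $\xi=M_+^2+2\alpha_+$. This equation has an exact discrete counterpart, which can be checked directly from \eqref{map}.

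\begin{prop}\label{P:xi}
Let $\beta=0$ and $\kappa=0$, and put
\[
\xi_h(M,\alpha)=M_+^2+2(\alpha+hM\times\alpha)_+-h^2|\alpha|^2 .
\]
Then $\xi_h\circ\Phi_h=\omega^2\xi_h$, with $\omega$ as in \eqref{map}. In particular, $|\xi_h|^2$ is an integral of $\Phi_h$.
\end{prop}

\begin{proof}
We have $P_+=M_+-ih\alpha_3$, $P_3=M_3+h\alpha_2$ and $(M\times\alpha)_+=i(M_3\alpha_+-\alpha_3M_+)$. Hence
\begin{equation}\label{xiP}
\xi_h(M,\alpha)=P_+^2+2(1+ihP_3)\alpha_+-h^2\alpha_+^2 .
\end{equation}
Since $\widehat P=\widetilde M-he_1\times\widehat\alpha$, the same identity with $-h$ in place of $h$ gives
\[
\xi_{-h}(\widetilde M,\widehat\alpha)=\omega^2P_+^2+2(1-ihP_3)\,\omega\alpha_+-h^2\omega^2\alpha_+^2 .
\]
As $1-ihP_3=\omega(1+ihP_3)$, the right hand side is $\omega^2$ times \eqref{xiP}. By \eqref{Dbody}, the left hand side equals $\xi_h(\widetilde M,\widetilde\alpha)$.
\end{proof}

\begin{exmp}
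Take $h=\kappa=1$ and $(M,\alpha,\beta)=(e_1,e_2,e_3)$. Then $\omega=-(3+4i)/5$ and $\widetilde M=(-1,-8,2)/5$. Both before and after the step, $(H_h,I_h,J_h)=(2,5,-4)$.
\end{exmp}

We finish this section with the order of approximation. Consider the diffeomorphism of $\R^9$ given by
\[
T_h(M,\alpha,\beta)=(M,\ \alpha+hM\times\alpha,\ \beta+hM\times\beta).
\]

\begin{prop}\label{P:order}
The map $\Psi_h=T_h\Phi_hT_h^{-1}$ preserves the Hamiltonian \eqref{ham}. It satisfies $\Psi_{-h}=\Psi_h^{-1}$, and it differs from the time-$2h$ flow of \eqref{top} by $O(h^3)$.
\end{prop}

\begin{proof}
The first assertion follows from $H_h=H\circ T_h$. By \eqref{Dbody} we have $D_h=T_h^{-1}T_{-h}$, so $\Psi_h=T_{-h}B_hT_h^{-1}$. The second assertion now follows from Theorem \ref{T:map}(a). By Theorem \ref{T:map}(d), $\Psi_h$ differs from the flow by $h^2Y+O(h^3)$ for some vector field $Y$. Then $\Psi_{-h}\Psi_h=id+2h^2Y+O(h^3)$, which forces $Y=0$.
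\end{proof}

\section{Dirac reduction and Liouville integrability}

We return to general $p$ and $q$. To show that the spectral invariants commute, we first let the pole and its mirror image vary independently, and we then reduce to the graph of the involution. The following lemma transfers the result to $\CP$.

\begin{lemma}\label{L:poisson}
For $h\ne0$, the map $X_h:\CP\to\fg$ is a Poisson map.
\end{lemma}

\begin{proof}
Let $Y=\diag(a,b)+\iota(y)\in\fg$. We must show that $X_h$ carries the Hamiltonian vector field of $\langle X_h,Y\rangle$ to the vector field $\dot X=[Y,X]$. Put $X=X_h(U,\ell)$ and $V=(h^{-1}-\ell)U$.

The matrix $e^{tY}Xe^{-tY}$ acts by $h^{-1}$ on the columns of $e^{tY}\bn$. These span an isotropic $q$-plane, which is also spanned by the columns of $\binom{U(t)}{I}$ for a unique $U(t)$ with $U(t)^TU(t)=I$. By Lemma \ref{L:X}, $e^{tY}Xe^{-tY}=X_h(U(t),\ell(t))$, where $\ell(t)$ is its upper left block. At $t=0$ we find
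\begin{equation}\label{action}
\dot U=aU+y-U(y^TU+b),\qquad\dot\ell=[a,\ell]+yV^T-Vy^T.
\end{equation}
On the other hand,
\[
\langle X_h,Y\rangle=\langle\ell,a\rangle-\langle U^T\ell U,b\rangle-\tr(y^TV).
\]
By \eqref{vf} and Lemma \ref{L:flows}(a), the first two summands generate the terms of \eqref{action} which contain $a$ and $b$. For $f=-\tr(y^TV)$ we have $f_\ell=yU^T-Uy^T$ and $f_U=-(h^{-1}+\ell)y$. Substituting these in \eqref{vf} gives the terms which contain $y$.
\end{proof}

\begin{prop}\label{P:commute}
For every $h\in\R$, the spectral invariants of $L_h$ commute on $\CP$.
\end{prop}

\begin{proof}
By continuity we may assume $h\ne0$. For $(X_+,X_-,Z)\in\fg^3$, put
\[
N(\lambda)=\iota(\Gamma)+\frac Z\lambda+\frac{X_+}{\lambda-h}+\frac{X_-}{\lambda+h},\qquad\Sigma(X_+,X_-,Z)=(\theta X_-,\theta X_+,\theta Z).
\]
Since $\theta$ is an automorphism of $\fg$ which preserves the pairing, $\Sigma$ is a Poisson involution. It replaces $N$ by $\sigma(N)$. Hence the functions
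\begin{equation}\label{sym}
\tfrac12\big(\tr N(\lambda)^{2k}+\tr N(-\lambda)^{2k}\big)
\end{equation}
are $\Sigma$-invariant. They commute by Theorem \ref{T:gaudin}, so their restrictions to the stable locus commute by Theorem \ref{T:dirac}.

The stable locus is the product of the graph of $\theta$ with $\fk$. The invariant functions $X=X_++\theta X_-$ and $\frac12(Z+\theta Z)$ are coordinates on it. They commute with each other, and they have the Lie--Poisson brackets of $\fg$ and $\fk$, respectively. As $Z_0$ is central in $\fk$, the equation $Z=Z_0$ defines a Poisson submanifold of the stable locus, which $X$ identifies with $\fg$. On this submanifold $X_+=\frac12X$ and $X_-=\frac12\theta X$. Therefore $N$ has the form of the first line of \eqref{lax}, and \eqref{sym} equals $\tr N(\lambda)^{2k}$. It remains to pull back by $X_h$ and apply Lemma \ref{L:poisson}.
\end{proof}

We next count the integrals when $\CP=T^*SO(p)$.

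\begin{prop}\label{P:count}
Let $q=p-1$, $\kappa=0$ and $h\in\R$. Suppose that the singular values $g_1,\dots,g_q$ of $\Gamma$ are positive, and that the numbers $g_i+g_j$, $i\le j$, are pairwise distinct. Then there are $p(p-1)/2$ spectral invariants which are independent on a dense open subset of $\CP$.
\end{prop}

\begin{proof}
After conjugating by $SO(p)\times SO(q)$, we may assume $\Gamma=U_0\diag(g_1,\dots,g_q)$, where $U_0=\binom I0$. Near the point $(U_0,0)$, write
\[
U=\exp\Big(\sum a_{ij}K_{ij}\Big)U_0,\qquad\ell=\sum\ell_{ij}K_{ij},\qquad K_{ij}=e_ie_j^T-e_je_i^T,
\]
where $1\le i<j\le p$. With $\zeta=(\lambda^2-h^2)^{-1}$ we have, up to terms of second order in the coordinates,
\[
L_h(\lambda)=x(\lambda)+\zeta\sum_{i<j}\big(\lambda\ell_{ij}\,\mathsf k_{ij}+(a_{ij}-h\ell_{ij})\,\mathsf p_{ij}\big),
\]
where
\[
x(\lambda)=\iota(\Gamma+\zeta U_0),\qquad\mathsf k_{ij}=\diag(K_{ij},-U_0^TK_{ij}U_0),\qquad\mathsf p_{ij}=\iota(K_{ij}U_0).
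\]

The elements $\iota(U_0\diag(\mu_1,\dots,\mu_q))$ form a Cartan subalgebra of $\fg_{\mathbb C}\cong so(2q+1,\mathbb C)$, with positive roots $\mu_i$ and $\mu_i\pm\mu_j$. Put $\rho_{ij}=\mu_i+\mu_j$ for $j\le q$, and $\rho_{ip}=\mu_i$. The bracket with an element of this subalgebra sends $\mathsf k_{ij}$ to $-\rho_{ij}\mathsf p_{ij}$, and $\mathsf p_{ij}$ to $-\rho_{ij}\mathsf k_{ij}$. So these two matrices span the root spaces of $\pm\rho_{ij}$. At $x(\lambda)$ we have $\mu_i=g_i+\zeta$. By the hypothesis, for each pair $i<j$ we can choose $\lambda_{ij}\in\mathbb C\setminus\{\pm h\}$ such that $\rho_{ij}$ is the only positive root which vanishes at $x(\lambda_{ij})$.

Let $\Delta$ be the invariant polynomial whose restriction to the Cartan subalgebra is the product of all the roots. It is a polynomial in the traces of even powers. Fix $i<j$ and put $x=x(\lambda_{ij})$. The centralizer of $x$ is the sum of an abelian algebra and the copy of $sl_2$ belonging to $\rho_{ij}$. For small $\delta$, the element $x+\delta$ is conjugate to $x+\delta'$, where $\delta'$ lies in the centralizer and agrees to first order with the projection of $\delta$. On the centralizer, $\Delta$ is the product of the quadratic Casimir function of $sl_2$ with a function which does not vanish at $x$. It follows that
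\[
\Delta(L_h(\lambda_{ij}))=c_{ij}\big((a_{ij}-h\ell_{ij})^2-\lambda_{ij}^2\ell_{ij}^2\big)+\text{terms of order at least three},
\]
with $c_{ij}\ne0$. These quadratic forms involve disjoint pairs of coordinates, so the $p(p-1)/2$ functions $\Delta(L_h(\lambda_{ij}))$ have independent differentials at some point. Each of them is a complex linear combination of spectral invariants. The assertion now follows from analyticity and the connectedness of $\CP$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{T:main}
Let $h\in\R$.

(a) For every $\kappa$ and every $\Gamma\ne0$, the discrete Kowalevski gyrostat $\Phi_h$ is a Liouville integrable symplectomorphism of $T^*SO(3)$, with the integrals \eqref{integrals}.

(b) For $\beta=0$, the map \eqref{map} is a Poisson diffeomorphism of $e(3)^*$. It is Liouville integrable on every symplectic leaf with $\alpha\ne0$, with the integrals $H_h$ and $I_h$.

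(c) Under the hypotheses of Proposition \ref{P:count}, $\Phi_h$ is a Liouville integrable symplectomorphism of $T^*SO(p)$.

(d) In each of these cases every orbit is bounded, and every regular level set of the integrals is a finite union of tori on which an iterate of $\Phi_h$ acts by translations.
\end{theorem}

\begin{proof}
The map is Poisson and preserves the spectral invariants by Theorem \ref{T:map}, and these commute by Proposition \ref{P:commute}. Their independence is Proposition \ref{P:int}(b) in cases (a) and (b), and Proposition \ref{P:count} in case (c). By \eqref{Hh}, $H_h$ is a positive definite quadratic form in $\ell$ plus terms of lower degree, and $U$ ranges over a compact set. So $H_h$ is proper. It can always be included among the chosen integrals, and then (d) follows from Theorem \ref{T:liou}.
\end{proof}

\section{Conclusion}

We have obtained a discrete Kowalevski top which is rational, has no real singularities, preserves the Poisson structure of the continuous top, and is Liouville integrable for every time step. The mirror image entered the argument twice. It reduced the refactorization problem to a condition at a single pole, and it exhibited the phase space inside the stable locus of a Poisson involution. The map is rational because the eigenspace used in the refactorization lies over a pole of the Lax matrix, where the eigenvalue is the constant $h^{-1}$ and no characteristic equation has to be solved.

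Some questions are left open. For general $p$ and $q$ we have constructed the Poisson map, its Lax representation and a commuting family of integrals, but we have proved completeness only in the cases listed in Theorem \ref{T:main}. We have not computed the translation of Theorem \ref{T:main}(d) in terms of the spectral curve, which would lead to theta function solutions in the manner of \cite{BRS}. Finally, the Goryachev--Chaplygin top also has an integrable deformation \cite{ST}, and it would be interesting to know whether this can be discretized by reflection maps in the same way.

\end{document}
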